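\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}

\begin{document}

\title{Finding Sparse Square Roots without Reduction Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cochefert, Couturier, Golovach, Kratsch and Paulusma proved that $2^{O(k^4)}+O(n^4m)$ time
suffices to decide whether a connected graph with $n$ vertices and $m$ edges has a square root
with at most $n-1+k$ edges. We give a short, self-contained proof of their theorem, with the
better bound $2^{O(k\log k)}+O(n^4)$. A single local test reveals the neighborhoods of all but
$6k+2$ of the non-pendant vertices of such a root, and the rest is found by exhaustive search.
The same approach works if some edges are required or forbidden in the root, a case that these
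authors left open.
\end{abstract}

\section{Introduction}\label{s-intro}

The {\it square} $H^2$ of a graph $H$ is obtained from $H$ by joining every two vertices that
are at distance~2. If $G=H^2$, then $H$ is called a {\it square root} of~$G$.
Mukhopadhyay~\cite{Muk} characterized the graphs that have a square root, but recognizing them
is \NP-complete, as shown by Motwani and Sudan~\cite{MS}.

Much of the work on this problem therefore asks for a root from a prescribed class. Ross and
Harary~\cite{RH} described the squares of trees, and Lin and Skiena~\cite{LS} recognized them
in linear time. Polynomial-time algorithms are also known for bipartite roots~\cite{Lau}, roots
of girth at least~6~\cite{FLLT}, cactus roots~\cite{Cactus}, cactus-block roots~\cite{Duc} and
outerplanar roots~\cite{GHKLP}.

Cochefert et al.~\cite{CCGKP} considered roots that consist of a spanning tree and at most $k$
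further edges. Their main theorem states that, for a connected graph with $n$ vertices and $m$
edges, the existence of such a root can be decided in time $2^{O(k^4)}+O(n^4m)$. Their proof
first excludes tree roots by means of~\cite{LS}. It then passes to a problem with labeled edges
and applies three reduction rules, justified by fifteen lemmas, to obtain a generalized kernel
with $O(k^2)$ vertices. Much of the effort goes into following the labels while the rules
change the graph.

\subsection{Our Results}\label{s-our}

In Section~\ref{s-min} we prove the theorem of~\cite{CCGKP}, with running time
$2^{O(k\log k)}+O(n^4)$, from three short lemmas and without using any earlier result. The
starting point is that, for every root $H$ of $G$, the neighbors of a vertex $u$ in $H$ form a
dominating clique in the subgraph of $G$ induced by the neighbors of $u$ in~$G$. Hence a cut
vertex of that subgraph must be adjacent to $u$ in~$H$. This leads to a test that determines
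most of a sparse root directly from~$G$.

The input graph is never modified, so there are no labels and no invariants to maintain. Long
paths and hanging trees of the root need no separate treatment, and neither does the case $k=0$.
We do not pass through a kernel, and we do not reprove the kernel bound of~\cite{CCGKP}.

The closest earlier tool is the notion of a {\it recognizable edge}, due to Golovach, Kratsch,
Paulusma and Stewart~\cite{GKPS}. They proved that a non-pendant edge of a root is recognizable
if it lies on no cycle of length at most~6, and that a recognizable edge determines the root
edges at both of its ends, up to exchanging the ends if these are twins. They used this in a
reduction rule for labeled instances, which they applied to almost planar graphs and to graphs
of small maximum average degree. Our test is a one-sided version of theirs. It has fewer
conditions and no exception for twins, so its correctness (Lemma~\ref{l-sound}) needs no case
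analysis.

Some other ingredients also have predecessors. Recovering neighborhoods in a root without short
cycles by intersecting neighborhoods in the square, as in~\eqref{e-common} below, is a technique
of Farzad, Lau, Le and Tuy~\cite{FLLT}. The plan of bounding the number of non-pendant vertices
and grouping the pendant ones into classes of twins comes from~\cite{CCGKP}. Minimal roots were
used to control pendant vertices in~\cite{GHKLP}, and Lemma~\ref{l-pendant} is in the same
spirit.

In Section~\ref{s-labels}, which is not needed for the main theorem, we show that the labeled
problem is fixed-parameter tractable as well. This was left open at the end of Section~2
of~\cite{CCGKP}. Section~\ref{s-con} contains two open problems.

\subsection{Preliminaries}\label{s-prelim}

All graphs are finite, simple and undirected. A graph $G$ has vertex set $V_G$ and edge set
$E_G$, and $G[U]$ is its subgraph induced by~$U$. We write $N_G(v)$ for the set of neighbors of
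$v$ and put $N_G[v]=N_G(v)\cup\{v\}$. A vertex $v$ is {\it pendant} if it has exactly one
neighbor, and {\it universal} if $N_G[v]=V_G$. Vertices $v$ and $w$ are {\it true twins} if
$N_G[v]=N_G[w]$; this is an equivalence relation. A problem with parameter $k$ is
{\it fixed-parameter tractable} (\FPT) if instances of size $n$ can be solved in time
$f(k)\cdot n^{O(1)}$ for some computable function~$f$.

Every square root of a connected graph is connected. The following facts are also immediate from
the definition of a square.

\begin{observation}\label{o-basic}
Let $H$ be a square root of $G$.
\begin{itemize}
\item[i)] For every vertex $v$, the set $N_H[v]$ is a clique of $G$.
\item[ii)] If $w\in N_G(u)$, then $w\in N_H[w']$ for some $w'\in N_H(u)$.
\item[iii)] If $p$ is a pendant vertex of $H$ with neighbor $v$, then $N_G[p]=N_H[v]$.
\end{itemize}
\end{observation}

\section{The Minimum Square Root Problem}\label{s-min}

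We use the formulation of~\cite{CCGKP}.

\medskip
\noindent
{\sc Tree $+\;k$ Edges Square Root}\\
\begin{tabular}{@{}ll}
{\it Input:} & a connected $n$-vertex graph $G$ and an integer $k\geq 0$.\\
{\it Parameter:} & $k$.\\
{\it Question:} & is there a square root $H$ of $G$ with $|E_H|\leq n-1+k$?
\end{tabular}

\medskip
\noindent
We call such a root $H$ a {\it solution}.

\begin{theorem}\label{t-main}
{\sc Tree $+\;k$ Edges Square Root} can be solved in time $2^{O(k\log k)}+O(n^4)$.
\end{theorem}

We prove the three lemmas in Section~\ref{s-structural}, give the algorithm and its correctness
proof in Section~\ref{s-algorithm}, and bound the running time in Section~\ref{s-time}.

\subsection{Structural Results}\label{s-structural}

Let $v$ be a vertex of a graph $G$. A {\it witness} for $v$ is a pair $(u,C)$, where
$u\in N_G(v)$ and $C$ is the vertex set of a connected component of $G[N_G(u)\setminus\{v\}]$,
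such that
\[
C\subseteq N_G(v)\qquad\mbox{and}\qquad N_G(u)\not\subseteq N_G[v].
\]
We say that $v$ is {\it exposed} if it has a witness. This notion depends only on~$G$. For
example, if $G$ is the square of the path $yvuxz$, then $N_G(u)$ induces the path $yvxz$, and
$(u,\{y\})$ is a witness for~$v$.

The first lemma shows that an exposed vertex has the same neighbors in all square roots.

\begin{lemma}\label{l-sound}
If $(u,C)$ is a witness for a vertex $v$ of $G$, then $N_H(v)=C\cup\{u\}$ for every square root
$H$ of~$G$.
\end{lemma}

\begin{proof}
Let $Q=G[N_G(u)\setminus\{v\}]$ and choose $z\in N_G(u)\setminus N_G[v]$. Then $z$ is a vertex of
$Q$ outside~$C$. Let $y\in C$. By Observation~\ref{o-basic}~ii), there are $y',z'\in N_H(u)$ with
$y\in N_H[y']$ and $z\in N_H[z']$. In the sequence $y,y',z',z$, consecutive vertices are equal or
adjacent in~$G$. As $y$ and $z$ lie in different components of $Q$, one of $y',z'$ is not in $Q$
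and thus equals~$v$. We have $z'\neq v$, because $z\notin N_G[v]$. Hence $y'=v$, which gives
$uv,vy\in E_H$. This shows that $C\cup\{u\}\subseteq N_H(v)$.

Conversely, $N_H(v)$ is a clique of $G$ that contains $u$. So $N_H(v)\setminus\{u\}$ is a clique
of~$Q$. It contains the component $C$ and is therefore equal to~$C$.
\end{proof}

The second lemma shows that the test rarely fails on the non-pendant vertices of a solution.

\begin{lemma}\label{l-few}
Let $H$ be a square root of a connected $n$-vertex graph $G$ with $|E_H|\leq n-1+k$. Then at most
$6k+2$ vertices are neither pendant in $H$ nor exposed.
\end{lemma}

\begin{proof}
We may assume that $n\geq 2$. Call a cycle of $H$ {\it short} if its length is at most~6. Take a
maximal sequence $C_1,\ldots,C_r$ of short cycles in which each $C_i$ has an edge $e_i$ that lies
on no earlier cycle. If we delete $e_r,\ldots,e_1$ in this order, then $C_i$ is still intact when
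$e_i$ is deleted, so the graph stays connected. Hence $r\leq k$. By maximality, these cycles
cover all short cycles, so at most $6k$ vertices lie on short cycles.

Let $W$ be the set of non-pendant vertices of $H$ that lie on no short cycle. It remains to show
that all but at most two vertices of $W$ are exposed. For $v\in W$ and distinct $a,b\in N_H(v)$
we have
\begin{equation}\label{e-common}
N_G[a]\cap N_G[b]\subseteq N_H[v].
\end{equation}
Indeed, suppose that $w\in N_G[a]\cap N_G[b]$ and $w\notin N_H[v]$. Then $H$ has paths of length
at most~2 from $w$ to $a$ and from $w$ to $b$, and both avoid~$v$. Their union contains an
$(a,b)$-path of length at most~4, which forms a short cycle with $v$; a contradiction.

By~\eqref{e-common}, every universal vertex of $G$ belongs to $N_H[v]$ for every $v\in W$. So the
vertices of $W$ that are universal in $G$ are pairwise adjacent in~$H$. As they lie on no
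triangle of $H$, there are at most two of them.

Now let $v\in W$ be not universal in~$G$. Then some vertex $z$ is at distance exactly~3 from $v$
in~$H$. Let $u$ be the neighbor of $v$ on a shortest $(v,z)$-path in $H$, so that
$z\in N_G(u)\setminus N_G[v]$. The set $C=N_H(v)\setminus\{u\}$ is a nonempty clique of $G$
contained in $N_G(u)\cap N_G(v)$. By~\eqref{e-common} with $a=u$ and $b\in C$, every vertex of
$N_G(u)\setminus\{v\}$ that is adjacent in $G$ to a vertex of $C$ belongs to~$C$. Hence $C$ is a
component of $G[N_G(u)\setminus\{v\}]$, and $(u,C)$ is a witness for~$v$.
\end{proof}

The third lemma gives the converse of Observation~\ref{o-basic}~iii) for roots without
superfluous edges.

\begin{lemma}\label{l-pendant}
Let $H$ be a square root of a connected graph $G$ that is not complete, and let $N_G[p]=N_H[v]$.
Then $p\neq v$ and $pv\in E_H$. Moreover, if $e\neq pv$ is an edge of $H$ incident with $p$, then
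$H-e$ is a square root of~$G$.
\end{lemma}

\begin{proof}
If $p=v$, then no vertex is at distance~2 from $v$ in $H$, so $N_H[v]=V_G$ and $G$ is complete.
Hence $p\neq v$, and $pv\in E_H$ because $p\in N_H[v]$. A path of length at most~2 in $H$ that
uses $e$ contains $p$, so both its ends lie in $N_G[p]=N_H[v]$. As $e$ is not incident with $v$,
these ends are still at distance at most~2 in $H-e$.
\end{proof}

\subsection{The Algorithm}\label{s-algorithm}

The algorithm first collects the edges given by Lemma~\ref{l-sound} and sets aside the vertices
whose edges are then known. It guesses the remaining edges, treating each class of true twins as
a unit. Let $s=6k+2$.

\medskip
\noindent
{\bf Sparse Root Algorithm}
\begin{enumerate}
\item If $G$ is complete, then answer yes (a spanning star is a solution).
\item Find the set $D$ of exposed vertices. For each $v\in D$, take a witness $(u,C)$ and put
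$S_v=C\cup\{u,v\}$. Let
\begin{align*}
F&=\{vw\mid v\in D,\ w\in S_v\setminus\{v\}\},\\
L&=\{p\in V_G\mid N_G[p]=S_v\mbox{ for some }v\in D\}.
\end{align*}
\item Partition $U=V_G\setminus(D\cup L)$ into classes $T_1,\ldots,T_t$ of true twins of~$G$. If
$t>2s$, then answer no.
\item Go through all choices of
\begin{itemize}
\item a union $Z$ of classes with $|Z|\leq s$,
\item a set $A$ of at most $s+k$ edges of $G[Z]$, and
\item a vertex $z_i\in Z$ for each class $T_i$ outside $Z$.
\end{itemize}
Each choice defines a {\it candidate}, the graph on $V_G$ with edge set
\[
F\cup A\cup\{pz_i\mid p\in T_i,\ T_i\not\subseteq Z\}.
\]
Answer yes if some candidate is a solution, and no otherwise.
\end{enumerate}

A yes-answer is clearly correct. Suppose that $G$ is not complete and has a solution, and let $H$
be a solution with as few edges as possible. We show that $t\leq 2s$ and that $H$ is a candidate.
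By Observation~\ref{o-basic}~iii), Lemma~\ref{l-pendant} and the choice of $H$, for all vertices
$p$ and~$v$,
\begin{equation}\label{e-pendant}
\mbox{$p$ is pendant in $H$ with neighbor $v$}\quad\Longleftrightarrow\quad N_G[p]=N_H[v].
\end{equation}

By Lemma~\ref{l-sound}, we have $S_v=N_H[v]$ for all $v\in D$, so $F$ is the set of edges of $H$
with an end in~$D$. By~\eqref{e-pendant}, $L$ is the set of pendant vertices of $H$ whose
neighbor is in~$D$. Hence $E_H=F\cup E_{H[U]}$.

Let $Z$ be the set of vertices of $U$ that are not pendant in~$H$. Lemma~\ref{l-few} gives
$|Z|\leq s$. The neighbor in $H$ of a vertex $p\in U\setminus Z$ is not in $D$, because
$p\notin L$. It is not pendant either, because $H$ is connected and $n\geq 3$. So it lies in~$Z$.
By~\eqref{e-pendant}, the true twins of $p$ are exactly the pendant vertices of $H$ with that
same neighbor. Consequently, $Z$ is a union of classes, every other class $T_i$ consists of
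pendant vertices with a common neighbor $z_i\in Z$, and these vertices $z_i$ are distinct. It
follows that $t\leq 2|Z|\leq 2s$.

Finally, let $A=E_{H[Z]}$. A spanning tree of $H$ contains at most $|Z|$ edges of $A$ and misses
at most $k$ edges of $H$, so $|A|\leq s+k$. Thus $H$ is the candidate defined by $Z$, $A$ and the
vertices~$z_i$, and the algorithm answers yes.

\subsection{Running Time Analysis}\label{s-time}

For each ordered pair $(v,u)$ of adjacent vertices, we can find the components of
$G[N_G(u)\setminus\{v\}]$ and test the witness conditions in time $O(n^2)$. The set $L$ and the
classes are found by comparing $O(n^2)$ pairs of vertex sets. Hence steps~1--3 take time
$O(n^4)$. In step~4 we have $t\leq 2s$, so the number of choices is at most
\[
c=2^{2s}\cdot (s^2)^{s+k}\cdot s^{2s}=2^{O(k\log k)}.
\]
Each candidate can be built, squared and compared with $G$ in time $O(n^3)$. Since
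$cn^3\leq c^4+n^4$, the total running time is $2^{O(k\log k)}+O(n^4)$. This completes the proof
of Theorem~\ref{t-main}.\qed

\section{The Labeled Variant}\label{s-labels}

In {\sc Tree $+\;k$ Edges Square Root with Labels}~\cite{CCGKP}, the input also contains two
disjoint sets $R,B\subseteq E_G$, and a solution $H$ must in addition satisfy $R\subseteq E_H$
and $B\cap E_H=\emptyset$. Our three lemmas hold for all roots, so they apply here too.

\begin{theorem}\label{t-labels}
{\sc Tree $+\;k$ Edges Square Root with Labels} can be solved in time $2^{O(k\log k)}+O(n^4)$.
\end{theorem}

\begin{proof}
We answer yes only after finding and checking a solution. So assume that a solution exists, and
let $H$ be one with as few edges as possible.

First suppose that $G$ is complete, in which case no vertex is exposed. If $H$ has a pendant
vertex with neighbor $v$, then $N_H[v]=V_G$, and the spanning star with center $v$ together with
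$R$ is a solution. Otherwise $n\leq s$ by Lemma~\ref{l-few}. Hence it suffices to try the $n$
stars together with $R$ and, if $n\leq s$, all sets of at most $s+k$ edges.

Now suppose that $G$ is not complete. We run steps~2--4, adding $R$ to every candidate. By
Lemma~\ref{l-pendant} and the choice of $H$, we have the following in place
of~\eqref{e-pendant}:
\begin{equation}\label{e-labels}
\mbox{if $N_G[p]=N_H[v]$, then $pv\in E_H$ and all other edges of $H$ at $p$ are in $R$.}
\end{equation}
Together with Lemma~\ref{l-sound}, this shows that $E_H=F\cup R\cup E_{H[U]}$. Let $Z$ be the
union of the classes that contain no pendant vertex of $H$, and let $A=E_{H[Z]}$. As before,
$|Z|\leq s$ and $|A|\leq s+k$.

Every other class $T_i$ contains a pendant vertex $p$ of $H$; let $z_i$ be its neighbor. Then
$z_i\notin D$, because $p\notin L$. Moreover, no vertex $w$ satisfies $N_G[z_i]=N_H[w]$. Otherwise
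$p\in N_H[w]$, and $w\neq z_i$ by Lemma~\ref{l-pendant}. This gives $w=p$ and
$N_G[z_i]=\{p,z_i\}$, so $G$ would be a single edge. Hence $z_i\notin L$ and, by
Observation~\ref{o-basic}~iii), the class of $z_i$ contains no pendant vertex of~$H$. That is,
$z_i\in Z$.

All $q\in T_i$ satisfy $N_G[q]=N_H[z_i]$. Therefore the vertices $z_i$ are distinct, and
$t\leq 2s$. By~\eqref{e-labels}, $H$ is the candidate defined by $Z$, $A$ and the vertices~$z_i$.
The running time is bounded as in Section~\ref{s-time}.
\end{proof}

\section{Open Problems}\label{s-con}

Two questions remain. First, can {\sc Tree $+\;k$ Edges Square Root} be solved in time
$2^{O(k)}\cdot n^{O(1)}$? In our algorithm, the factor $\log k$ in the exponent comes from
guessing $A$ and the vertices~$z_i$.

Second, does the problem have a kernel, or a generalized kernel, with $O(k)$ vertices? In a
yes-instance only $O(k)$ classes of true twins remain after step~3, but these classes may be
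large.

\end{document}
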